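\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.08in,letterpaper]{geometry}
\usepackage{amsmath, amssymb, amsfonts, amsthm, enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{chunk}[subsection]{}
\numberwithin{equation}{section}

\newcommand{\qand}{\quad \mbox{ and } \quad }
\newcommand{\qforall}{\quad \mbox{for all} \quad}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\rate}{\mathrm{rate}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\slant}{\mathrm{slant}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\Ker}{\mathrm{Ker}}
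\newcommand{\HH}{\mathrm{H}}
\newcommand{\kk}{\mathsf k}
\newcommand{\Po}{\mathsf P}
\newcommand{\m}{\mathfrak m}

\title[Asymptotic additivity of maximal shifts]{Asymptotic additivity of the maximal shifts of the residue field over every standard graded algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the suprema defining the rate and the slant of a commutative standard graded singular algebra are always attained, so that both invariants are rational. We deduce that the maximal shifts in the minimal free resolution of the residue field are asymptotically additive and that slant is a limit. Limbu, \c{S}ega and Vraciu proved these last two properties for Golod rings and for Golod images of quadratic complete intersections. We also determine the eventual period of the shifts, estimate slant from an initial part of the resolution, and compute all the maximal shifts for rings of regularity two.
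\end{abstract}

\maketitle

\section{Introduction}

Let $S=\kk[x_1,\dots,x_n]$ be a standard graded polynomial ring over an arbitrary field $\kk$, and let $R=S/I$ be a singular quotient by a homogeneous ideal. The minimal graded free resolution of $\kk$ over $R$ is infinite, and its $i$th module has the form $\bigoplus_j R(-j)^{\beta_{i,j}}$. This paper concerns the behavior, for large $i$, of the {\it maximal shifts}
\[
t_i(R)=\max\{j\colon \beta_{i,j}\ne 0\}\,.
\]
The ring $R$ is Koszul when $t_i(R)=i$ for every $i$. Otherwise $t_i(R)-i$ is unbounded, by a theorem of Avramov and Peeva \cite{AP}. The growth of the shifts is nevertheless at most linear, and it is measured by
\[
\rate(R)=\sup_{i\ge 2}\frac{t_i(R)-1}{i-1}\qand \slant(R)=\sup_{i\ge 1}\frac{t_i(R)}{i}\,.
\]
These numbers go back to Backelin \cite{Ba}. Bounds for them can be found in \cite{An2}, \cite{ERT}, \cite{ABH}, \cite{ACI}, and the subject is surveyed in \cite{MP}.

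The closest earlier work is that of Limbu, \c{S}ega and Vraciu \cite{LSV}, who ask whether these suprema also govern the asymptotic behavior of the shifts. Suppose that $R$ is Golod, or that it is the image of a quadratic complete intersection under a Golod homomorphism. They prove in \cite[Theorem 6.5]{LSV} that there is then an integer $i^*$ with $t_i(R)=t_{i-i^*}(R)+t_{i^*}(R)$ for $i\gg 0$, and that $t_i(R)/i$ converges to $\slant(R)$. Their proof depends on the explicit Poincar\'e series of such rings. The same is true of their criteria for the suprema to be attained, \cite[Propositions 3.6 and 3.7]{LSV}. No such formula is available in general, and the Poincar\'e series need not even be rational \cite{An1}.

We remove all hypotheses on $R$. In Theorems \ref{t:attained} and \ref{t:additivity} and Corollary \ref{c:rate} we prove that the following hold for {\it every} ring $R$ as above, in every characteristic:
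\begin{enumerate}
\item The suprema defining $\rate(R)$ and $\slant(R)$ are maxima. In particular, both are rational numbers.
\item There exist integers $i^*\ge 1$ such that
\[
t_i(R)=t_{i-i^*}(R)+t_{i^*}(R)\qforall i\gg 0\,,
\]
and they are exactly the integers at which slant is attained.
\item The sequence $\slant(R)\, i-t_i(R)$ is eventually periodic, and its least period is the greatest common divisor of the integers in (2). Consequently,
\[
\slant(R)=\lim_{i\to\infty}\frac{t_i(R)}{i}=\lim_{i\to\infty}\frac{t_i(R)-1}{i-1}\,.
\]
\end{enumerate}
The main difficulty lies in (1). Commutativity is essential here: there is a noncommutative algebra with one relation for which slant is not attained and additivity fails (Example \ref{e:noncomm}).

The method has some further consequences. Theorem \ref{t:bound} shows that the first $N$ steps of the resolution determine $\slant(R)$ up to an error of at most $(\reg_S(R)-1)/(N+1)$. When $\reg_S(R)\le 2$ and $R$ is not Koszul, we obtain $t_i(R)=i+\lfloor i/\alpha\rfloor$ for all $i$, where $\alpha$ is the first nonlinear step (Corollary \ref{c:reg2}). When $I$ contains a nonzero quadric, the set of all nonzero positions in the Betti table of $\kk$ has a finite description (Corollary \ref{c:support}).

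We work with the minimal model of $R$, whose variables were used in \cite{ACI} to compare internal and homological degrees. Section \ref{s:prelims} contains the necessary background. In Section \ref{s:bounds} we assign a slope to each variable and study the quotients of the model that retain only the variables of slope greater than a given number $\mu$. In Section \ref{s:attained} we let $\mu$ increase to $\slant(R)$. If slant were not attained, a certain weighted regularity of these quotients would have a limit for which we can prove incompatible bounds. The lifting argument used there is modeled on the mapping theorem of F\'elix and Halperin \cite{FH}. Its counterparts in local algebra appear in \cite{Ha} and \cite{Av2}. Finally, Section \ref{s:asymptotic} treats the asymptotic behavior of the shifts.

\section{Preliminaries}
\label{s:prelims}

Throughout, $\m=(x_1,\dots,x_n)$, the ideal $I$ is homogeneous with $0\ne I\subseteq\m^2$, and $R=S/I$. We write
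\[
\beta_{i,j}=\dim_\kk\Tor_i^R(\kk,\kk)_j\qand \Po_\kk^R(t,u)=\sum_{i,j}\beta_{i,j}t^iu^j\,.
\]
One has $\beta_{i,j}=0$ for $j<i$. Since $R$ is singular, $i\le t_i(R)<\infty$ for all $i\ge 0$, with equality on the left for $i\le 1$. The maximal shifts of $R$ over $S$ are $t_h^S(R)=\sup\{j\colon \Tor_h^S(R,\kk)_j\ne 0\}$, and we set
\[
\rho=\reg_S(R)=\max\{t_h^S(R)-h\colon 0\le h\le \pd_SR\}\,.
\]
Thus $1\le\rho<\infty$.

\begin{definition}
Following \cite{LSV}, we say that $\slant(R)$ is {\it attained at} $i\ge 1$ if $t_i(R)=\slant(R)\,i$, and that $\rate(R)$ is {\it attained at} $i\ge 2$ if $t_i(R)-1=\rate(R)(i-1)$.
\end{definition}

\begin{chunk}
Our DG algebras are bigraded, by a non-negative homological degree $|a|$ and an internal degree $\deg(a)$. They are strictly graded commutative with respect to the homological degree. The differential $\partial$ lowers $|a|$ by $1$ and preserves $\deg(a)$. Morphisms preserve both degrees, and all elements are taken to be bihomogeneous.

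Let $Z$ be a set of variables of positive homological degree, with finitely many in each homological degree. We write $\kk[Z]$ for the algebra that is exterior on the variables with $|z|$ odd and polynomial on those with $|z|$ even. A DG algebra $\kk[Z]$ is {\it minimal} if $\partial(Z)\subseteq (Z)^2$.

The notation $B\langle X\rangle$ stands for an extension of a DG algebra $B$ obtained by adjoining exterior variables in odd degrees and divided power variables in even degrees to kill cycles; see \cite{Ta} and \cite[Section 6.1]{Av1}. It is a free $B$-module on the (divided power) {\it monomials in $X$}.
\end{chunk}

\begin{chunk}
\label{model}
Let $S[Y]$ be a minimal model of $R$ over $S$, and set
\[
A=\kk\otimes_SS[Y]=\kk[Y]\,.
\]
We use the following facts from \cite[7.2.4 and 7.2.6]{Av1}; their graded versions are recorded in \cite[Section 3]{ACI}. The DG algebra $A$ is minimal, its variables of homological degree $1$ correspond to the minimal generators of $I$, and there are equalities
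\begin{align}
\label{e:HA}
\dim_\kk\HH_h(A)_j&=\dim_\kk\Tor_h^S(R,\kk)_j\,,\\
\label{e:product}
\Po_\kk^R(t,u)&=(1+tu)^n\,\frac{\prod_{y\in Y,\ |y|\text{ even}}\big(1+t^{|y|+1}u^{\deg(y)}\big)}{\prod_{y\in Y,\ |y|\text{ odd}}\big(1-t^{|y|+1}u^{\deg(y)}\big)}\,.
\end{align}

For $y\in Y$ we define the vector $v(y)$ and the {\it slope} $s(y)$ by
\[
v(y)=(|y|+1,\deg(y))\qand s(y)=\frac{\deg(y)}{|y|+1}\,.
\]
Each factor of \eqref{e:product} expands with non-negative coefficients and constant term $1$. Therefore $\beta_{i,j}\ne 0$ when $(i,j)=v(y)$, and every pair $(i,j)$ with $\beta_{i,j}\ne 0$ is a sum of vectors of the form $(1,1)$ or $v(y)$. As $Y$ is not empty, it follows that
\begin{equation}
\label{e:sup}
1\le s(y)\le \frac{t_{|y|+1}(R)}{|y|+1}\qand \slant(R)=\sup_{y\in Y}s(y)\,.
\end{equation}
\end{chunk}

We will need to factor out sets of variables from a minimal DG algebra. The next lemma is a variant of a standard construction, cf.~\cite[Section 7.2]{Av1}. We include a proof because our sets of variables are not truncations by homological degree.

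\begin{lemma}
\label{l:quotient}
Let $B=\kk[Z]$ be a minimal DG algebra, and let $W\subseteq Z$ be such that $\partial(W)\subseteq (W)$. There exist an extension $B\langle X\rangle$ with $X=\{x_w\}_{w\in W}$, where
\[
|x_w|=|w|+1\qand \deg(x_w)=\deg(w)\,,
\]
and morphisms of DG algebras $\pi\colon B\langle X\rangle\to B/(W)$ and $\sigma\colon B/(W)\to B\langle X\rangle$ such that $\pi$ is a quasi-isomorphism and $\pi\sigma$ is the identity.
\end{lemma}

\begin{proof}
List the elements of $W$ as $w_1,w_2,\dots$, in order of non-decreasing homological degree. Every monomial of $\partial(w_k)$ is divisible by an element of $W$, which must precede $w_k$ for degree reasons. Hence $B_k=B/(w_1,\dots,w_k)$ is a DG algebra, and $w_k$ is a cycle of $B_{k-1}$.

Suppose that a surjective quasi-isomorphism $C_{k-1}\to B_{k-1}$ has been constructed, starting from $C_0=B_0=B$. Its kernel is acyclic, so $w_k$ lifts to a cycle of $C_{k-1}$. Adjoin a variable $x=x_{w_k}$ to kill this cycle, and consider the surjections
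\[
C_k=C_{k-1}\langle x\rangle\longrightarrow B_{k-1}\langle x\mid \partial(x)=w_k\rangle\longrightarrow B_k\,.
\]
The first is a quasi-isomorphism, as one sees by filtering both sides by the exponent of $x$. The kernel of the second is $D\otimes_\kk\kk[Z\smallsetminus\{w_1,\dots,w_k\}]$, where $D$ is the augmentation ideal of $\kk[w_k]\langle x\rangle$. The complex $D$ is acyclic. Indeed, $\partial(w_k^ex)=w_k^{e+1}$ if $|w_k|$ is even, and $\partial(x^{(e+1)})=w_kx^{(e)}$ if $|w_k|$ is odd, for all $e\ge 0$. When the kernel is filtered by the homological degree of the second tensor factor, the subquotients are direct sums of shifts of $D$. Thus the second map is also a quasi-isomorphism.

In each homological degree the construction stops after finitely many steps. In the limit it yields a surjective quasi-isomorphism $\pi$.

We define $\sigma$ on the variables $z\in Z\smallsetminus W$ by induction on $|z|$. Choose $a$ with $\pi(a)=z$. The element $\partial(a)-\sigma(\partial(z))$ is a cycle of the acyclic complex $\Ker(\pi)$, so it equals $\partial(b)$ for some $b\in\Ker(\pi)$. Set $\sigma(z)=a-b$. As $B/(W)=\kk[Z\smallsetminus W]$ is free as a strictly graded commutative algebra, this defines the required morphism.
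\end{proof}

\begin{chunk}
\label{filtration}
Keep the notation of Lemma \ref{l:quotient}. If $J$ is a DG ideal of $B$, then $J\langle X\rangle=J\otimes_\kk\kk\langle X\rangle$ is a subcomplex of $B\langle X\rangle$. Filter it by the homological degree of the monomials in $X$. This filtration is finite in each homological degree, and the associated graded complex is $J\otimes_\kk\kk\langle X\rangle$ with differential $\partial\otimes 1$. We draw two conclusions, taking $J=B$ for the second.
\begin{enumerate}
\item If $J$ is acyclic, then so is $J\langle X\rangle$.
\item Every bidegree in which $\HH(B/(W))$ is nonzero is the sum of a bidegree in which $\HH(B)$ is nonzero and the bidegree of a monomial in $X$.
\end{enumerate}
\end{chunk}

\section{Upper bounds for slant}
\label{s:bounds}

In this section we introduce a family of quotients $A^\mu$ of $A$ and compare their homologies. The comparison is the basis of the proofs that follow. As a first application, it gives the bounds for slant in Theorem \ref{t:bound}.

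\begin{notation}
Let $\mu>0$ be a real number. The {\it $\mu$-weight} of a nonzero element $a$ of a DG algebra $B$, and the {\it $\mu$-regularity} of $B$, are
\[
\psi_\mu(a)=\deg(a)-\mu|a|\qand r_\mu(B)=\sup\{j-\mu h\colon \HH_h(B)_j\ne 0\}\,.
\]
Weights add under multiplication, and $\partial$ raises the $\mu$-weight by $\mu$. The function $\mu\mapsto r_\mu(B)$ is non-increasing and convex, being a supremum of non-increasing affine functions. By \eqref{e:HA}, we have $r_1(A)=\rho$.

For a variable $y\in Y$ one has
\begin{equation}
\label{e:weight}
\psi_\mu(y)-\mu=(|y|+1)(s(y)-\mu)\,.
\end{equation}
In particular, $s(y)>\mu$ if and only if $\psi_\mu(y)>\mu$. If $y$ belongs to the set $W$ of Lemma \ref{l:quotient}, then $\psi_\mu(x_y)$ is also given by the right-hand side of \eqref{e:weight}. We set
\[
Y^\mu=\{y\in Y\colon s(y)>\mu\}\qand A^\mu=A/(Y\smallsetminus Y^\mu)=\kk[Y^\mu]\,.
\]
Note that $A^\mu=A$ when $\mu<1$, by \eqref{e:sup}.
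\end{notation}

\begin{lemma}
\label{l:compare}
Let $0<\mu\le\nu$ be real numbers.
\begin{enumerate}
\item The differential of $A$ induces a structure of minimal DG algebra on $A^\mu$.
\item There are morphisms $\pi\colon A^\mu\langle X\rangle\to A^\nu$ and $\sigma\colon A^\nu\to A^\mu\langle X\rangle$ as in Lemma \ref{l:quotient}, and every monomial in $X$ has $\nu$-weight at most $0$.
\item If $\HH_h(A^\nu)_j\ne 0$, then $\HH_{h'}(A^\mu)_{j'}\ne 0$ for some $h',j'$ with $h'\le h$ and $j'-\nu h'\ge j-\nu h$. In particular,
\[
r_\nu(A^\nu)\le r_\nu(A^\mu)\le r_\mu(A^\mu)\,.
\]
\item If $\mu<\slant(R)$, then $r_\mu(A^\mu)>\mu$.
\item If $\mu\ge 1$, then $r_\mu(A^\mu)\le\rho$. Consequently, $\slant(R)\le\rho<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y\notin Y^\mu$. Each monomial of $\partial(y)$ has at least two factors and has $\mu$-weight $\psi_\mu(y)+\mu\le 2\mu$. Its factors cannot all have $\mu$-weight greater than $\mu$, so one of them is outside $Y^\mu$. Thus $(Y\smallsetminus Y^\mu)$ is a DG ideal. Minimality passes to the quotient.

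(2) Apply Lemma \ref{l:quotient} with $B=A^\mu$ and $W=Y^\mu\smallsetminus Y^\nu$. For $w\in W$ we have $\psi_\nu(x_w)=(|w|+1)(s(w)-\nu)\le 0$.

(3) This follows from (2) and \ref{filtration}(2).

(4) The set $Y^\mu$ is not empty, by \eqref{e:sup}. Let $y\in Y^\mu$ have least homological degree. Since $A^\mu$ is minimal, $y$ is a cycle and is not a boundary. Hence $r_\mu(A^\mu)\ge\psi_\mu(y)>\mu$.

(5) As $A=A^{1/2}$, part (3) gives $r_\mu(A^\mu)\le r_\mu(A)\le r_1(A)=\rho$. The last assertion follows by taking $\mu=\rho$ in (4).
\end{proof}

For $N=1$, the first upper bound below equals $\max_{h\ge 1}t_h^S(R)/(h+1)$, which is the bound for slant in \cite[Theorem 3.9]{LSV}. As $N$ grows, the bounds converge to $\slant(R)$.

\begin{theorem}
\label{t:bound}
Let $N\ge 1$ be an integer and set $\mu=\max\{t_i(R)/i\colon 1\le i\le N\}$. Then
\[
0\le \slant(R)-\mu\le\max\Big\{0,\ \frac{t_h^S(R)-\mu(h+1)}{1+\max\{h,N\}}\ \colon\ 1\le h\le\pd_SR\Big\}\le\frac{\rho-1}{N+1}\,.
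\]
\end{theorem}

\begin{proof}
The first inequality is clear. The last one holds because $\mu\ge 1$ and $t_h^S(R)\le h+\rho$. For the middle one we may assume $\mu<\slant(R)$. Fix $\nu$ with $\mu\le\nu<\slant(R)$.

By parts (4) and (3) of Lemma \ref{l:compare}, there is a bidegree $(h',j')$ with $\HH_{h'}(A^\mu)_{j'}\ne 0$ and $j'-\nu h'>\nu$. In particular, $h'>0$. By \eqref{e:sup} and the definition of $\mu$, all variables of $A^\mu$ have homological degree at least $N$, so $h'\ge N$.

Now apply Lemma \ref{l:compare}(3) to $A=A^{1/2}$ and $A^\mu$. In view of \eqref{e:HA}, we obtain an integer $h\le \min\{h',\pd_SR\}$ with
\[
t_h^S(R)-\mu h\ge j'-\mu h'>0\,.
\]
This forces $h\ge 1$, and we have
\[
\nu<(j'-\mu h')-(\nu-\mu)h'\le t_h^S(R)-\mu h-(\nu-\mu)\max\{h,N\}\,.
\]
Equivalently, $(\nu-\mu)(1+\max\{h,N\})<t_h^S(R)-\mu(h+1)$. Thus $\nu-\mu$ is less than the maximum in the statement, and it remains to let $\nu$ tend to $\slant(R)$.
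\end{proof}

\section{Rate and slant are attained}
\label{s:attained}

In this section we prove that the suprema defining slant and rate are maxima. The key step is the following lemma, which turns a bound on the weights of the homology of $A^\mu$ into a bound on the word length of the homology of $A^\nu$. Its proof adapts the rational homotopy argument that bounds category in terms of dimension and connectivity, together with the lifting used in the mapping theorem \cite{FH}. The factor $2$ in the hypotheses is essential for the application.

\begin{lemma}
\label{l:length}
Let $0<\mu\le\nu$ be real numbers and let $q\ge 1$ be an integer. Assume that
\begin{enumerate}
\item $r_\mu(A^\mu)<2q\mu$;
\item $\psi_\mu(y)\ge 2\mu$ for all $y\in Y^\nu$.
\end{enumerate}
Then every cycle of $A^\nu$ that lies in the ideal $(Y^\nu)^q$ is a boundary.
\end{lemma}

\begin{proof}
We first construct an acyclic DG ideal $J$ of $A^\mu$ that contains all elements of $\mu$-weight at least $2q\mu$. Define $J$ in each bidegree $(h,j)$ as follows:
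\begin{itemize}
\item if $j-\mu h\ge 2q\mu$, take the whole component of $A^\mu$;
\item if $(2q-1)\mu\le j-\mu h<2q\mu$, take a vector space complement of the cycles;
\item if $j-\mu h<(2q-1)\mu$, take zero.
\end{itemize}
The differential, and multiplication by any variable of $A^\mu$, raise the $\mu$-weight by at least $\mu$. Hence $J$ is a DG ideal. A nonzero cycle $z$ of $J$ has $\mu$-weight at least $2q\mu$, so (1) gives $z=\partial(a)$ with $a\in A^\mu$ and $\psi_\mu(a)\ge (2q-1)\mu$. After subtracting a cycle from $a$, we may assume $a\in J$. Thus $J$ is acyclic.

Let $\pi\colon A^\mu\langle X\rangle\to A^\nu$ and $\sigma$ be as in Lemma \ref{l:compare}(2). For a real number $c$, let $F^c$ be the $\kk$-span of the products $bx$, where $b$ is a monomial in $Y^\mu$ with $\psi_\mu(b)\ge c$ and $x$ is any monomial in $X$. We have
\[
F^0=A^\mu\langle X\rangle\,,\qquad F^cF^{c'}\subseteq F^{c+c'}\qand F^{2q\mu}\subseteq J\langle X\rangle\,.
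\]

We claim that $\sigma(y)\in F^{2\mu}$ for all $y\in Y^\nu$. Suppose that $bx$ occurs in $\sigma(y)$ with a nonzero coefficient. It has the same bidegree as $y$, and $\psi_\nu(x)\le 0$, so
\[
\psi_\nu(b)=\psi_\nu(y)-\psi_\nu(x)\ge\psi_\nu(y)>\nu\,.
\]
In particular, $b\ne 1$. If $b$ is a variable, then this inequality shows that $b\in Y^\nu$, and (2) gives $\psi_\mu(b)\ge 2\mu$. Otherwise $b$ has at least two factors from $Y^\mu$, and $\psi_\mu(b)>2\mu$. This proves the claim.

Since $\sigma$ is multiplicative, it maps $(Y^\nu)^q$ into $F^{2q\mu}\subseteq J\langle X\rangle$. The complex $J\langle X\rangle$ is acyclic by \ref{filtration}(1). Hence, if $z\in (Y^\nu)^q$ is a cycle, then $\sigma(z)$ is a boundary, and so is $z=\pi\sigma(z)$.
\end{proof}

\begin{theorem}
\label{t:attained}
There exists $y\in Y$ with $s(y)=\slant(R)$. Consequently, $\slant(R)$ is attained, and it is a rational number.
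\end{theorem}

\begin{proof}
Set $\lambda=\slant(R)$, which is finite by Lemma \ref{l:compare}(5). In view of \eqref{e:sup}, only the first assertion needs proof. Suppose that it fails, so that
\begin{equation}
\label{e:strict}
1\le s(y)<\lambda\qforall y\in Y\,.
\end{equation}
By Lemma \ref{l:compare}, the function $\mu\mapsto r_\mu(A^\mu)$ is non-increasing on the interval $[1,\lambda)$, where it satisfies $\mu<r_\mu(A^\mu)\le\rho$. We may therefore define
\[
L=\lim_{\mu\to\lambda^-}r_\mu(A^\mu)\qand q=\lfloor L/\lambda\rfloor\,.
\]
We have $L\ge\lambda$, hence $q\ge 1$ and
\begin{equation}
\label{e:L}
q\lambda\le L<(q+1)\lambda\le 2q\lambda\,.
\end{equation}
We will reach a contradiction by showing that $L\le (q-1)\lambda$.

By \eqref{e:L}, we can fix $\mu\in[1,\lambda)$ with $r_\mu(A^\mu)<2q\mu$. Set $\mu'=(\mu+\lambda)/2$ and
\[
E=\{y\in Y\colon s(y)>\mu'\text{ and }\psi_\mu(y)<2\mu\}\,.
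\]
For $y\in E$, formula \eqref{e:weight} gives $(|y|+1)(\mu'-\mu)<\mu$. Thus the elements of $E$ have bounded homological degree, and $E$ is finite. Let $\nu$ be the largest of the numbers $\mu'$ and $s(y)$ with $y\in E$. Then $\mu<\nu<\lambda$, by \eqref{e:strict}. Every $y\in Y^\nu$ satisfies $s(y)>\mu'$ and $y\notin E$, and therefore $\psi_\mu(y)\ge 2\mu$. Both hypotheses of Lemma \ref{l:length} are now in place.

Consider a cycle of $A^\nu$ that is not a boundary. By Lemma \ref{l:length}, it involves a monomial with at most $q-1$ factors. Each factor has $\lambda$-weight at most $\lambda$, by \eqref{e:weight} and \eqref{e:strict}. As the cycle is bihomogeneous, its own $\lambda$-weight is at most $(q-1)\lambda$. This shows
\[
r_\lambda(A^\nu)\le (q-1)\lambda\,.
\]
For $0<\theta\le 1$, set $\kappa=\theta\nu+(1-\theta)\lambda$, so that $\nu\le\kappa<\lambda$. Lemma \ref{l:compare} and convexity yield
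\[
r_\kappa(A^\kappa)\le r_\kappa(A^\nu)\le\theta\, r_\nu(A^\nu)+(1-\theta)\,r_\lambda(A^\nu)\le\theta\rho+(1-\theta)(q-1)\lambda\,.
\]
Letting $\theta$ tend to $0$, we obtain $L\le (q-1)\lambda$, contrary to \eqref{e:L}.
\end{proof}

The strict inequality in the next result is proved in \cite[Proposition 3.3]{LSV} under the assumption that slant is attained.

\begin{corollary}
\label{c:rate}
The invariant $\rate(R)$ is attained, and it is a rational number. If $R$ is not Koszul and $\slant(R)$ is attained at $i^*$, then
\[
\slant(R)<\rate(R)=\max_{2\le i\le i^*}\frac{t_i(R)-1}{i-1}\,.
\]
\end{corollary}

\begin{proof}
If $R$ is Koszul, then $\rate(R)=1$ is attained at $2$. Otherwise $\lambda=\slant(R)>1$. An integer $i^*$ as in the statement exists by Theorem \ref{t:attained}, and $i^*\ge 2$ because $t_1(R)=1$. For $i\ge i^*$ we have
\[
\frac{t_i(R)-1}{i-1}\le\lambda+\frac{\lambda-1}{i-1}\le\lambda+\frac{\lambda-1}{i^*-1}=\frac{t_{i^*}(R)-1}{i^*-1}\,,
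\]
and the last number is greater than $\lambda$.
\end{proof}

\section{Asymptotic behavior of maximal shifts}
\label{s:asymptotic}

In this section we derive asymptotic additivity from Theorem \ref{t:attained}, and then give applications and examples. We set $\lambda=\slant(R)$ throughout.

A variable of slope $\lambda$ and odd homological degree contributes a geometric series to \eqref{e:product}, and so produces extremal shifts indefinitely. A variable of even degree contributes only a binomial. The next lemma shows that such a variable always has a partner that completes the binomial to a geometric series. It is a weighted version of an argument with powers of a variable that is familiar from work on the non-vanishing of deviations, cf.~\cite{Ha}, \cite{Av2}.

\begin{lemma}
\label{l:square}
If $y\in Y$ has even homological degree and $s(y)=\lambda$, then there exists $y'\in Y$, of odd homological degree, with $v(y')=2v(y)$.
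\end{lemma}

\begin{proof}
The set $W=\{w\in Y\colon |w|<|y|\}$ generates a DG ideal of $A$, and $y$ is a cycle of $B=A/(W)$. Every $w\in W$ has slope at most $\lambda$, so the variables $x_w$ given by Lemma \ref{l:quotient} have $\lambda$-weight at most $0$. From \ref{filtration}(2) we get
\[
r_\lambda(B)\le r_\lambda(A)\le\rho\,.
\]
The cycle $y^m$ has $\lambda$-weight $m\lambda$, so it is a boundary in $B$ for $m\gg 0$.

Let $\varphi\colon B\to\kk[y]$ be the algebra homomorphism that fixes $y$ and sends the other variables to zero. If $\varphi\partial$ vanished on all variables, then it would vanish on $B$ by the Leibniz rule. This is impossible, because $y^m$ is a boundary and $\varphi(y^m)\ne 0$. Hence there is a variable $y'$ such that a pure power $y^e$ occurs in $\partial(y')$, and $e\ge 2$ by minimality. Comparing weights gives $\psi_\lambda(y')=(e-1)\lambda$. On the other hand, $\psi_\lambda(y')\le\lambda$ because $s(y')\le\lambda$. Therefore $e=2$, so $|y'|=2|y|+1$ and $\deg(y')=2\deg(y)$.
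\end{proof}

\begin{proposition}
\label{p:monotone}
If $\slant(R)$ is attained at $i^*$ and $j^*=t_{i^*}(R)$, then
\[
\beta_{i+i^*,\,j+j^*}\ge\beta_{i,j}\qforall i,j\,.
\]
In particular, $t_{i+i^*}(R)\ge t_i(R)+t_{i^*}(R)$ for all $i\ge 0$.
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the set of vectors $(a,b)$ such that $\beta_{i+a,j+b}\ge\beta_{i,j}$ for all $i,j$. It is closed under addition. It contains $(a,b)$ whenever $1/(1-t^au^b)$ is a product of some of the factors of \eqref{e:product}, since $(1-t^au^b)\Po_\kk^R(t,u)$ then has non-negative coefficients.

It follows that $v(y)\in\mathcal V$ when $|y|$ is odd. If $|y|$ is even, $s(y)=\lambda$ and $v(y)=(a,b)$, then the factors of $y$ and of the variable $y'$ from Lemma \ref{l:square} have product
\[
\frac{1+t^au^b}{1-t^{2a}u^{2b}}=\frac{1}{1-t^au^b}\,,
\]
so again $v(y)\in\mathcal V$. Finally, if $\lambda=1$, then any variable $y$ with $|y|=1$ has $v(y)=(2,2)$, and the same identity with $a=b=1$ shows that $(1,1)\in\mathcal V$.

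By \ref{model}, the vector $(i^*,j^*)$ is a sum of vectors $(a,b)$ of the form $(1,1)$ or $v(y)$. Each summand satisfies $b\le\lambda a$, while $j^*=\lambda i^*$. Hence each summand satisfies $b=\lambda a$. We have shown that all such summands are in $\mathcal V$, and thus $(i^*,j^*)\in\mathcal V$.
\end{proof}

We can now extend \cite[Theorem 6.5]{LSV} to all rings. The stabilization argument in the first paragraph of the proof is the one used for knapsack functions in \cite{GG} and \cite[Lemma 6.2]{LSV}.

\begin{theorem}
\label{t:additivity}
Let $R$ be any commutative standard graded singular $\kk$-algebra. The set $G$ of integers at which $\slant(R)$ is attained is not empty, and the following hold:
\begin{enumerate}
\item An integer $i^*\ge 1$ belongs to $G$ if and only if
\[
t_i(R)=t_{i-i^*}(R)+t_{i^*}(R)\qforall i\gg 0\,.
\]
\item The sequence $\slant(R)\,i-t_i(R)$ is eventually periodic, with least period $\gcd(G)$.
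\item $\displaystyle \slant(R)=\lim_{i\to\infty}\frac{t_i(R)}{i}=\lim_{i\to\infty}\frac{t_i(R)-1}{i-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $G$ is not empty by Theorem \ref{t:attained}. Let $i^*\in G$ and set $\delta_i=\lambda i-t_i(R)$. Each $i^*\delta_i$ is a non-negative integer, and Proposition \ref{p:monotone} gives
\begin{equation}
\label{e:delta}
\delta_{i+i^*}\le\delta_i\qforall i\ge 0\,.
\end{equation}
Thus $\delta_i$ is eventually constant on each residue class modulo $i^*$. This is the equality in (1). It also shows that the sequence $\delta_i$ is bounded, which gives (3).

Conversely, if the equality in (1) holds for some $i^*\ge 1$, then $t_i(R)/i$ converges to $t_{i^*}(R)/i^*$. By (3), we have $i^*\in G$.

To prove (2), set $g=\gcd(G)$. Since $G=\{i\ge 1\colon\delta_i=0\}$, inequality \eqref{e:delta} shows that $G$ is closed under addition. It therefore contains all large multiples of $g$. In particular, $g$ is a difference of two elements of $G$. Both are eventual periods of the sequence $\delta_i$, hence so is $g$. For $i\gg 0$ we have $\delta_i=0$ if and only if $g$ divides $i$, so every eventual period is a multiple of $g$.
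\end{proof}

When the defining ideal contains a quadric, the same kind of finiteness holds for the whole Betti table of $\kk$. Below, $\mathbb N$ denotes the set of non-negative integers.

\begin{corollary}
\label{c:support}
Assume $I_2\ne 0$, and let $\slant(R)$ be attained at $i^*$. Then $\Sigma=\{(i,j)\colon\beta_{i,j}\ne 0\}$ is a finite union of translates of the semigroup $\mathbb N\,(2,2)+\mathbb N\,(i^*,t_{i^*}(R))$.
\end{corollary}

\begin{proof}
If $R$ is Koszul, then $\Sigma=\mathbb N\,(1,1)$ and the statement is clear. Otherwise $e=(2,2)$ and $f=(i^*,t_{i^*}(R))$ are linearly independent, and $\Sigma$ lies in the cone $i\le j\le\lambda i$ that they span. Since $I_2\ne 0$, the series $1/(1-t^2u^2)$ is a factor of \eqref{e:product}, so $\Sigma+e\subseteq\Sigma$. Proposition \ref{p:monotone} gives $\Sigma+f\subseteq\Sigma$.

The lattice points of the cone form a finite union of sets $c+\mathbb Ne+\mathbb Nf$. For each such $c$, the set $\{(k,l)\in\mathbb N^2\colon c+ke+lf\in\Sigma\}$ is stable under addition of elements of $\mathbb N^2$. By Dickson's lemma, it is a finite union of translates of $\mathbb N^2$.
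\end{proof}

For rings with $R_{\geqslant 3}=0$, the values of slant and rate in the next result were found in \cite[Proposition 3.6]{LSV}. Here $R$ need not be Artinian or Cohen--Macaulay, and every shift is determined.

\begin{corollary}
\label{c:reg2}
Assume that $\reg_S(R)\le 2$ and that $R$ is not Koszul. If $\alpha$ is the least integer with $t_\alpha(R)>\alpha$, then
\[
t_i(R)=i+\Big\lfloor\frac{i}{\alpha}\Big\rfloor\qforall i\ge 0\,.
\]
In particular, $\slant(R)=1+\frac1\alpha$ and $\rate(R)=1+\frac{1}{\alpha-1}$.
\end{corollary}

\begin{proof}
We have $\alpha\ge 2$. Theorem \ref{t:bound} with $N=\alpha-1$ gives $\lambda\le 1+1/\alpha$, hence $t_i(R)\le i+\lfloor i/\alpha\rfloor$ for all $i$. It follows that $t_\alpha(R)=\alpha+1$ and that slant is attained at $\alpha$. Write $i=a\alpha+b$ with $0\le b<\alpha$. Proposition \ref{p:monotone} yields
\[
t_i(R)\ge a(\alpha+1)+t_b(R)=i+a\,,
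\]
which is the reverse inequality. The value of the rate follows from Corollary \ref{c:rate}.
\end{proof}

We close with two examples that mark the limits of Theorem \ref{t:additivity}. The first shows that the period cannot be bounded in terms of the Hilbert series of $R$.

\begin{example}
Suppose that $\kk$ has characteristic zero. For each $a\ge 2$, Roos \cite{Ro} constructs a quadratic algebra $R(a)$ with Hilbert series $H(u)=1+6u+8u^2$ and
\[
\Po_\kk^{R(a)}(t,u)=\frac{1}{H(-tu)-(tu)^{a+1}(u+tu)}\,;
\]
see also \cite[Section 4]{ACI}. Its first nonlinear step is $\alpha=a+1$. By Corollary \ref{c:reg2}, the least period in Theorem \ref{t:additivity}(2) is $a+1$.
\end{example}

\begin{example}
\label{e:noncomm}
Let $T$ be the quotient of the free associative algebra on $x,y$ by the relation $xyx$. It has a basis consisting of the words that do not contain $xyx$. Its augmentation ideal is $Tx\oplus Ty$, the left module $Ty$ is free, and the left annihilators of $x$ and of $xy$ are both equal to $Txy$. The minimal free resolution of $\kk$ therefore has the form
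\[
\cdots\longrightarrow T(-7)\longrightarrow T(-5)\longrightarrow T(-3)\longrightarrow T(-1)^2\longrightarrow T\,,
\]
and $t_i(T)=2i-1$ for all $i\ge 1$. The slant of $T$ equals $2$ and is not attained. Moreover, $t_{i-i^*}(T)+t_{i^*}(T)=t_i(T)-1$ whenever $i>i^*\ge 1$. Thus Theorem \ref{t:attained} and the additivity in Theorem \ref{t:additivity} both fail for noncommutative algebras.
\end{example}

\end{document}
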